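\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Oh}{\mathcal{O}}

\title{A simple sub-quadratic algorithm for the longest common increasing
subsequence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Longest Common Increasing Subsequence problem (LCIS) was first solved in
sub-quadratic time by Duraj, with the bound
$\Oh(n^2(\log\log n)^2/\log^{1/6}n)$. His algorithm, like the faster one of
Agrawal and Gawrychowski, needs different methods for frequent and for rare
symbols. We give a short proof of a stronger result: LCIS can be found
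deterministically in $\Oh(n^2(\log\log n)^2/\log^2 n)$ time. Inside a small
square of the usual dynamic programming table, all numbers can be replaced by
their ranks in a small set. After that, the ordinary ``Four Russians trick''
applies. The algorithm uses only sorting, binary search and one lookup table.
\end{abstract}

\section{Introduction}

In the Longest Common Increasing Subsequence problem (LCIS) we receive two
integer sequences $A$ and $B$ of length at most $n$, and look for a longest
strictly increasing sequence which is a subsequence of both. Without the word
``increasing'', this is the classical Longest Common Subsequence problem (LCS).

The quadratic algorithm for LCS \cite{WF} was accelerated by Masek and Paterson
\cite{MP} with the ``Four Russians trick'': cut the dynamic programming table
into tiny squares, and precompute the outcome of every possible square. Bille
and Farach-Colton \cite{BFC} reached $\Oh(n^2(\log\log n)^2/\log^2 n)$ time for
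arbitrary alphabets, by grouping the tiny squares into larger ones and renaming
the symbols in each larger square. Grabowski \cite{Gra} later saved a factor of
$\log\log n$. All these algorithms rely on the fact that neighbouring entries of
the table differ by at most a constant.

LCIS also has a quadratic algorithm, due to Yang, Huang and Chao \cite{YHC}, and
a very short one is given by Zhu et al.~\cite{ZWWW}. Time
$\Oh(n^{2-\varepsilon})$ would contradict the Strong Exponential Time Hypothesis
\cite{DKP}. In this problem, however, neighbouring entries may be far apart, and
the known sub-quadratic algorithms take longer routes. Duraj \cite{Dur} obtained
$\Oh(n^2(\log\log n)^2/\log^{1/6}n)$ time. He proved a combinatorial bound on
the number of so-called \emph{significant pairs}, and exploited it with van Emde
Boas queues and separate procedures for frequent and rare symbols. Agrawal and
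Gawrychowski \cite{AG} avoided that bound and achieved
$\Oh(n^2\log\log n/\sqrt{\log n})$. They tabulate a three-dimensional recurrence
for frequent symbols, run synchronized binary searches over splittable search
trees for rare ones, and convert between the two representations. The best
earlier bound we know of, $\Oh(n^2(\log\log n)^2/\log^{2/3}n)$, comes from a
refinement of this algorithm in Agrawal's thesis \cite{Agr}. One may therefore
ask: \emph{Can the plain quadratic algorithm for LCIS be accelerated directly?}

We show that it can, down to $\Oh(n^2(\log\log n)^2/\log^2 n)$ time. The
recurrence is that of \cite{ZWWW}. The two levels of squares and the local
renaming of symbols are those of \cite{BFC}. Our contribution is the observation
that the \emph{entries of the table} can be renamed locally too, by the familiar
device of passing to ranks, so no bound on their differences is needed.

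\section{Basic notions and paper outline}\label{sec:basic}

We work on the usual word RAM, in which a word has $\Omega(\log n)$ bits and can
hold an element of $A$ or $B$. These elements are called \emph{symbols}.
Logarithms are binary, and the maximum of an empty set is $0$.

Picture a grid with a row for each position $x$ of $A$ and a column for each
position $y$ of $B$. Row $x$ carries the symbol $A[x]$ and a \emph{counter}
$r_x$. Column $y$ carries the symbol $B[y]$ and a counter $c_y$.

\begin{definition}[Sweep]
The \emph{step} at the cell $(x,y)$ is the instruction
\[
r_x\gets\max(r_x,c_y)\quad\text{if }B[y]<A[x],
\qquad\qquad
c_y\gets r_x+1\quad\text{if }B[y]=A[x].
\]
It does nothing if $B[y]>A[x]$. To \emph{sweep} a grid is to perform all its
steps, row by row from the top, going through each row from left to right.
\end{definition}

This is the quadratic algorithm of \cite{ZWWW}. We recall why it works.

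\begin{lemma}\label{lem:sweep}
If all counters start at $0$, then after the sweep $\max_y c_y$ is the length of
the LCIS.
\end{lemma}

\begin{proof}
We show by induction that after row $x$, the counter $c_y$ is the largest length
of a common increasing subsequence of $A[1..x]$ and $B$ that ends at position
$y$ of $B$. If $B[y]\ne A[x]$, such a subsequence cannot use position $x$, and
$c_y$ rightly stays unchanged. If $B[y]=A[x]$, such subsequences are exactly
those obtained by appending $A[x]$ to a (possibly empty) common increasing
subsequence of $A[1..x-1]$ and $B[1..y-1]$ with symbols smaller than $A[x]$. The
longest of the latter has length $\max\{c_{y'}:y'<y,\ B[y']<A[x]\}$, since row
$x$ does not modify these counters. This is the value of $r_x$ at the cell
$(x,y)$.
\end{proof}

\begin{remark}\label{rem:order}
Each step takes $r_x$ from its left neighbour and $c_y$ from its upper
neighbour. So the outcome is the same for every order of steps in which each
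cell follows these two neighbours. In particular, we may cut the grid into equal
squares and sweep them one at a time, in row-by-row order.
\end{remark}

\begin{definition}[Block]
A \emph{block} of size $b$ is a $b\times b$ grid, given by its $2b$ symbols and
the initial values of its $2b$ counters, which are non-negative integers. To
\emph{solve} a block is to find the values of the counters after its sweep. A
block is \emph{compact} if its symbols, and all values taken by its counters at
any moment of the sweep, lie in $\{0,\ldots,4b^3-1\}$.
\end{definition}

We need two facts: every block can be made compact, and compact blocks can be
solved quickly.

\begin{theorem}\label{thm:compress}
Solving a block of size $b$ reduces, in $\Oh(b\log(2b))$ time, to solving one
compact block of size $b$.
\end{theorem}

\begin{theorem}\label{thm:table}
For $n\ge256$ there is an integer $k=\Theta(\log n/\log\log n)$ such that, after
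$\Oh(nk^2)$-time preprocessing, every compact block of size $k^3$ can be solved
in $\Oh(k^4)$ time.
\end{theorem}

A block with $k^6$ cells then costs only $\Oh(k^4)$, which leads to our main
result.

\begin{corollary}\label{cor:main}
An LCIS of two sequences of length at most $n$ can be found deterministically in
$\Oh(n^2(\log\log n)^2/\log^2n)$ time.
\end{corollary}

Section~\ref{sec:compress} proves Theorem~\ref{thm:compress}, and
Section~\ref{sec:algo} proves Theorem~\ref{thm:table} and
Corollary~\ref{cor:main}. The appendices are not used in these proofs. They give
short proofs of stronger forms of the two theorems on significant pairs from
which Duraj derived his bound.

\section{Making blocks compact}\label{sec:compress}

\subsection{The idea}

Adjacent counters can differ greatly: for $A=(1,\ldots,n)$ and
$B=(1,\ldots,n-1,1)$ the sweep ends with $c_{n-1}=n-1$ and $c_n=1$. But a step
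only compares values, copies them and adds one. Within a block, every value
therefore stays close to one of the initial values. The long stretches of
integers in between are never visited, and cutting them out of the number line
does not affect the computation.

\subsection{Renaming the numbers}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Sort the symbols and replace each by its rank among the distinct symbols of the
block, counting from $0$. This preserves all comparisons and makes the symbols
smaller than $2b$.

Now consider the counters. The sweep has $m=b^2$ steps, and a step can only
write a current value or a current value plus one. Hence every value that occurs
has the form $z+d$, where $z$ is an initial value and $0\le d\le m$. Let
$h_0<h_1<\ldots<h_{s-1}$ be the distinct numbers among $\lfloor z/m\rfloor$ and
$\lfloor z/m\rfloor+1$, over all initial values $z$. Then $s\le4b$, and every
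value that occurs belongs to the set
\[
S=\{h_im+j:\ 0\le i<s,\ 0\le j<m\}.
\]
The map $\varphi(h_im+j)=im+j$ is the increasing bijection from $S$ onto
$\{0,\ldots,sm-1\}$. Therefore
\[
\varphi(\max(u,v))=\max(\varphi(u),\varphi(v))\ \text{ for }u,v\in S,
\qquad
\varphi(v+1)=\varphi(v)+1\ \text{ for }v,v+1\in S.
\]
Replace every initial value $z$ by $\varphi(z)$. By these two identities and
induction on the steps, whenever a counter of the original block holds $v$, the
same counter of the new block holds $\varphi(v)$. So the new block is compact,
as $sm\le4b^3$, and applying $\varphi^{-1}$ to its final counters solves the
original block.

We never list $S$. We only store the array $h$, obtained by sorting $4b$
numbers. Evaluating $\varphi$ takes one binary search in this array, and
evaluating $\varphi^{-1}$ takes one access to it. Each map is evaluated $2b$
times.
\end{proof}

For example, take $b=2$ and the initial values $3,5,102,1000$. Then $m=4$,
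$h=(0,1,2,25,26,250,251)$, and the new initial values are $3,5,14,20$.

\section{The algorithm}\label{sec:algo}

Once the numbers are small, standard tabulation does the rest.

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Let $k$ be the largest integer with $(4k^9)^{4k}\le n$, so that
$k=\Theta(\log n/\log\log n)$. Put $b=k^3$ and $U=4b^3=4k^9$. We \emph{pack} a
sequence of $k$ numbers from $\{0,\ldots,U-1\}$ into one word by reading it as a
number in base $U$.

Call a block of size $k$ a \emph{tile} if its symbols and initial values lie in
$\{0,\ldots,U-1\}$. A tile is described by four packed words: its row symbols,
column symbols, row counters and column counters. There are $U^{4k}\le n$ tiles.
We sweep each of them in $\Oh(k^2)$ time and store its final counters, as two
packed words, in a table indexed by the description. If a counter reaches $U$,
we leave the entry blank.

Given a compact block of size $b$, we pack its symbols and counters in
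consecutive groups of $k$. Following Remark~\ref{rem:order}, we process it one
$k\times k$ square at a time. By compactness, each square is a tile whose entry
is not blank, so one lookup updates its two words of counters. Finally we unpack
the counters. Packing and unpacking take $\Oh(b)$ time, and there are
$(b/k)^2=k^4$ lookups.
\end{proof}

Algorithm~\ref{alg:main} puts the pieces together. We assume $n\ge256$, as
shorter inputs can be swept directly.

\begin{algorithm}[ht]
\caption{LCIS by compact blocks}\label{alg:main}
\begin{algorithmic}[1]
\State build the table of Theorem~\ref{thm:table} and set $b\gets k^3$
\State pad $A$ with one new symbol, and $B$ with another, to length
       $N=b\lceil n/b\rceil$
\State set all counters to $0$
\ForAll{$b\times b$ squares of the partitioned grid, in row-by-row order}
  \State make a compact copy of the square with its current counters
         \Comment{Theorem~\ref{thm:compress}}
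  \State solve the copy \Comment{Theorem~\ref{thm:table}}
  \State apply $\varphi^{-1}$ to its final counters and write them back
\EndFor
\State \Return $\max_y c_y$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The padding creates no new common subsequences. By Remark~\ref{rem:order} and
Lemma~\ref{lem:sweep}, the algorithm returns the length of the LCIS. Its running
time is
\[
\Oh(nk^2)+\Bigl(\frac{N}{k^3}\Bigr)^2\cdot\Oh\bigl(k^3\log(2k)+k^4\bigr)
=\Oh\Bigl(\frac{n^2}{k^2}\Bigr)
=\Oh\Bigl(\frac{n^2(\log\log n)^2}{\log^2n}\Bigr).
\]

To output the subsequence itself, save the initial counters of every block and
do the usual traceback. Starting from the largest final $c_y$, follow each value
to the one it was computed from. The steps $c_y\gets r_x+1$ met on the way give
an LCIS in reverse order. The path moves only up and left, so it visits at most
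$2N/b$ blocks. Sweeping each of them again, cell by cell, takes $\Oh(nb)$ time
in total, which is negligible.
\end{proof}

\section{Final remarks and open problems}

The same proof covers \emph{weakly} increasing subsequences. For $B[y]=A[x]$ one
uses the simultaneous assignment $(r_x,c_y)\gets(\max(r_x,c_y),\,r_x+1)$. Then
$r_x$ collects the previous-row values of all earlier columns with symbols at
most $A[x]$, as this variant requires, and a step still only takes maxima and
adds one.

Duraj \cite{Dur} conjectured that significant pairs lead to an algorithm with
running time $n^2(\log\log n)^{\Oh(1)}/\log n$. Corollary~\ref{cor:main} beats
this time, although by different means. It is a factor of $\log\log n$ away from
Grabowski's bound for LCS \cite{Gra}, which stores only one bit per boundary
entry of a square. Can this factor be saved for LCIS as well?

\appendix

\section{A tight bound for significant pairs}

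We use the following notions from \cite{Dur}. A \emph{$\sigma$-pair} is a cell
$(x,y)$ with $A[x]=B[y]=\sigma$. Its \emph{value} $\ell(x,y)$ is the largest
length of a common increasing subsequence ending at these two positions. The
pair is \emph{significant} if all other $\sigma$-pairs $(x',y')$ with $x'\le x$
and $y'\le y$ have smaller values. In particular, the values of significant
pairs strictly increase along every row and every column.

Duraj proved that there are $\Oh(n^2/\log^{1/3}n)$ significant pairs, and gave
an example with $\Omega(n^2/\log n)$. We close this gap. Observation $(*)$ below
and the use of predecessors at exponentially growing depths come from his proof.
A double count replaces the rest of it.

\begin{theorem}
For $n\ge2$ and $|A|,|B|\le n$, there are at most $36n^2/\log n+4n^{3/2}$
significant pairs.
\end{theorem}

\begin{proof}
For every significant pair $e$, fix a common increasing subsequence of length
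$\ell(e)$ ending at $e$, viewed as a sequence of pairs. Call the last $k$ pairs
before $e$ its \emph{$k$-predecessors}.
\begin{itemize}
\item[$(*)$] If $(u,v)$ is a $k$-predecessor of $e=(x,y)$, then there are at
most $k$ significant pairs $(x,y')$ with $v<y'\le y$, and at most $k$
significant pairs $(x',y)$ with $u<x'\le x$.
\end{itemize}
Indeed, each of these pairs can follow $(u,v)$ in a common increasing
subsequence, so its value lies in $\{\ell(e)-k+1,\ldots,\ell(e)\}$. Within one
row or one column these values are distinct.

Let $p_\tau$ and $q_\tau$ count the occurrences of a symbol $\tau$ in $A$ and
$B$. Note that
$\sum_\tau\sqrt{p_\tau q_\tau}\le\sum_\tau(p_\tau+q_\tau)/2\le n$. Fix $\sigma$,
write $p=p_\sigma$ and $q=q_\sigma$, and let $E\le pq$ be the number of
significant $\sigma$-pairs. We show that $E>4q\sqrt n$ implies
$E\le36n\sqrt{pq}/\log n$. Summing over $\sigma$ then proves the theorem.

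Take an integer $1\le k\le\sqrt n$ and let $L=\lceil4kpq/E\rceil\le5kpq/E$.
Divide the $p$ rows with symbol $\sigma$, in order, into $\lceil p/L\rceil$
\emph{strips} of at most $L$ rows. In each column of each strip, discard the $k$
topmost significant pairs (all of them, if there are fewer). At most
$kq(p/L+1)\le E/4+E/4$ pairs are discarded, so at least $E/2$ significant
$\sigma$-pairs survive. Every survivor has value greater than $k$, and so has
exactly $k$ $k$-predecessors.

A given pair $(u,v)$ is a $k$-predecessor of at most $kL$ survivors $(x,y)$. To
see this, note that the strip of such a survivor contains $k+1$ significant
pairs $(x',y)$ with $x'\le x$. By $(*)$, one of them has $x'\le u$. As $u<x$,
the position $u$ lies between the first and the last row of the strip, so it
determines the strip. This leaves at most $L$ choices of $x$. By $(*)$ again,
$(x,y)$ is among the first $k$ significant pairs of row $x$ to the right of
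column $v$.

Thus a symbol $\tau$ occurs at most $kLp_\tau q_\tau$ times in the lists of
$k$-predecessors of the survivors. It also occurs at most $E$ times, since no
list repeats a symbol. The lists have total length at least $kE/2$, so dividing
by $k$ gives
\[
\frac E2\le\sum_\tau\min\Bigl(\frac Ek,\ \frac{5pq\,p_\tau q_\tau}{E}\,k\Bigr).
\]
Sum this over all $k=1,2,4,\ldots$ not exceeding $\sqrt n$. There are more than
$\frac12\log n$ of them. For such $k$ we have
$\sum_k\min(\alpha/k,\beta k)\le4\sqrt{\alpha\beta}$, because the terms form two
geometric sequences of ratio $2$ whose elements are at most
$\sqrt{\alpha\beta}$. Hence
\[
\frac{E\log n}{4}\le4\sqrt{5pq}\sum_\tau\sqrt{p_\tau q_\tau}\le9n\sqrt{pq}.
\qedhere
\]
\end{proof}

\section{Inputs with few significant pairs}

Duraj also showed that inputs with $\Oh(n^2/t)$ significant pairs, where
$\log t=\Theta(\log\log n)$, can be solved in $\Oh(n^2(\log\log n)^2/\sqrt t)$
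time. For $t=\Oh(\log^4n)$ this already follows from Corollary~\ref{cor:main}.
Here we cover the whole range, by skipping the blocks that contain no
significant pair.

\begin{theorem}
If $|A|,|B|\le n$ and there are $\Oh(n^2/t)$ significant pairs, where
$2\le t\le n^2$, then an LCIS can be found in $\Oh(n^2\log t/\sqrt t)$ time.
\end{theorem}

\begin{proof}
Give each row a second counter $m_x$. All counters start at $0$. Change the step
for $B[y]=A[x]$ to
\[
m_x\gets\max(m_x,c_y);\qquad
\text{then, if }r_x\ge m_x,\text{ set both }c_y\text{ and }m_x\text{ to }r_x+1.
\]
Call the last action a \emph{write}. We claim that writes happen exactly at the
significant pairs, and store their values. Suppose this is true before the
$\sigma$-pair $(x,y)$, so each column counter holds the largest value of a
significant pair seen in its column. For every pair there is a significant pair
weakly above and to the left of it, with the same symbol and at least the same
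value. Hence, at the moment of the test, $r_x=\ell(x,y)-1$, and $m_x$ is the
largest value of another $\sigma$-pair $(x',y')$ with $x'\le x$ and $y'\le y$.
This proves the claim. Remark~\ref{rem:order} still applies.

In $\Oh(b\log(2b))$ time we can decide whether a block of size $b$ contains a
write, and solve it if it does not. Let $r_x,m_x,c_y$ now denote the initial
values in the block. With $y'$ ranging over its columns, put
\[
P_y=\max\{c_{y'}:y'<y,\ B[y']<B[y]\},\qquad
M_y=\max\{c_{y'}:y'\le y,\ B[y']=B[y]\}.
\]
We compute these numbers by inserting the columns, from left to right, into a
balanced search tree keyed by symbols and storing subtree maxima. Column
counters do not change before the first write. So a write occurs if and only if
$\max(r_x,P_y)\ge\max(m_x,M_y)$ for some cell with $A[x]=B[y]$. For each row it
suffices to test two columns with its symbol: one minimizing $M_y$, and one
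maximizing $P_y$ subject to $P_y\ge M_y$ (when they exist). These columns are
found once per symbol. If there is no write, two queries to the finished tree
give the final $r_x$ and $m_x$.

Pad the input as in Algorithm~\ref{alg:main}, this time to the nearest power of
two not below $n$, and process the grid recursively. A block without a write is
solved as above. A block with a write is split into four quarters, processed in
row-by-row order; if it is a single cell, we perform its step. Every visited
block other than the whole grid has a parent containing a significant pair. So
we visit $\Oh(\min(n^2/t,\,n^2/b^2))$ blocks of size $b$. Summing over powers of
two, the time is
\[
\Oh\Bigl(\sum_{b\le\sqrt t}\frac{n^2}{t}\,b\log(2b)
+\sum_{b>\sqrt t}\frac{n^2}{b}\log(2b)\Bigr)
=\Oh\Bigl(\frac{n^2\log t}{\sqrt t}\Bigr).
\]
The writes list all significant pairs with their values, and the largest value
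is the length of the LCIS. To recover the subsequence, group these pairs by
value. Start from a pair of the largest value, and scan each lower group once
for a pair that can precede the current one.
\end{proof}

\end{document}
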